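# THE SIGNIFICANCE OF AN EXCESS IN PARTICLE SEARCHES: BOUNDS FOR ANY NUMBER OF EVENTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We bound the probability that a known background fakes a new particle, without simulation or large-sample limits. At a fixed mass we find the exact worst case. For a mass scan we prove a Davies–Gross–Vitells law, optimal up to a constant, for every background and every luminosity.*

## 1 Introduction

The last months of LEP raised a question common to all searches: how often would the background alone produce what has been seen? The leading result reported by Antonelli and Moretti [1] is a $2.9\sigma$ Higgs-like excess at 115 GeV, with a background probability of 0.4%. That excess later weakened [2], and the Higgs boson was found at 125 GeV [3]. We have no new data and set no new mass limit. Our aim is to strengthen the statistical content of the result, namely the step from a likelihood ratio to a probability.

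The LEP figure came from simulated experiments and refers to one test mass. The allowance for other masses was estimated as the mass range divided by the resolution [2]. Present practice uses asymptotic formulae, both at a fixed mass [4] and for a scan [5, 6]. Corrections and other approximations are found in [7], and a recent review in [8]. None of these formulae is guaranteed when an excess rests on a few candidates, as it did at LEP.

Less is known rigorously. At a fixed mass, recent theorems [9, 10] imply that the fitted log-likelihood ratio exceeds $t$ with probability at most $e^{-t}$ (see also [11]). For scans, the finite-sample bounds known to us concern box-shaped signals or lose a constant factor in the exponent [12].

In section 3 we replace $e^{-t}$ by the best possible function of $t$. Section 4 contains our main result, the bound $\mathrm{const}\times(1+L)e^{-t}$ for a scan of length $L$. It holds for any background and any smooth signal shape, and its order cannot be improved.

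## 2 The likelihood ratio

Let $x$ collect all that is recorded about an event, including its channel and experiment. Under the background hypothesis, the data $N=\{x_i\}$ form a Poisson process with a known finite intensity measure $\nu$. We write $P_b$ and $E_b$ for probabilities and expectations under this hypothesis.

A particle of mass $m$ and signal strength $\mu\ge0$ adds the intensity $\mu w_m\nu$. Here $w_m(x)\ge0$ is the local signal-to-background ratio, and $0<S_m=\int w_m\,d\nu<\infty$. Dropping the label $m$ and writing $w_i=w(x_i)$, we define

$$Q(\mu)=e^{-\mu S}\prod_i(1+\mu w_i),\qquad T=\max_{\mu\ge0}\ln Q(\mu).$$

LEP used $Q(1)$, and the usual discovery statistic is $q_0=2T$. Since $\ln Q(1)\le T$, our upper bounds cover both. Adding an event never lowers $T$.

Let $\psi(p)=-\ln(1-p)-p=\sum_{k\ge2}p^k/k$. It obeys

$$\psi(p)\ge \frac{p^2}{2},\qquad \psi(p)\le p^2\ \ (p\le\tfrac12),\qquad \psi(rp)\le r^2\psi(p)\ \ (0\le r\le1).\tag{1}$$

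We also set

$$p_i(\mu)=\frac{\mu w_i}{1+\mu w_i},\qquad V(\mu)=\sum_ip_i^2,\qquad Y(\mu)=\sum_i\psi(p_i).$$

All three increase with $\mu$. Halving $\mu$ divides $p_i$ by at most 2. It divides $\psi(p_i)$ by at most 4, because the derivative of $\psi(p_i)$ with respect to $y=\mu w_i$ is $y/(1+y)^2$.

The function $\ln Q(\mu)$ is concave. If $T>0$, its maximiser $\hat\mu$ is unique and satisfies $\sum_i\hat p_i=\hat\mu S$, where a hat denotes evaluation at $\hat\mu$. Substitution gives

$$T=Y(\hat\mu),\qquad \ln Q\big((1-r)\hat\mu\big)=T-\sum_i\psi(r\hat p_i)\quad(0\le r\le1).\tag{2}$$

The standard facts on Poisson processes used below are in [13].

## 3 A fixed mass: the exact worst case

For $t>0$, let $\beta(t)\in(0,1)$ be the solution of $\beta-1-\ln\beta=t$, and put

$$g(t)=1-e^{-\beta(t)}.$$

Then $\beta(t)>e^{-t-1}$, and $e^tg(t)=(e^\beta-1)/(e\beta)$ decreases from $1-1/e$ to $1/e$ as $t$ grows.

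**Theorem 1.** *In every search, and for all $t>0$,*

$$P_b(T\ge t)\le g(t).\tag{3}$$

*For $n$ test masses, the probability that $T\ge t$ at one or more of them is at most $1-e^{-n\beta(t)}$. Both bounds are attained, even if $T$ is replaced by $\ln Q(1)$.*

***The external input.*** Let $\xi_0,\xi_1,\dots$ be independent unit exponential variables, independent of the data. Vlassis and Thomas [10] proved the following conjecture of Gaffke. If $X_1,\dots,X_k$ are independent, non-negative and have means at most 1, then

$$K_k=P_\xi\Big(\sum_{j=1}^kX_j\xi_j\le\sum_{j=0}^k\xi_j\Big)\quad\text{satisfies}\quad P(K_k\le\alpha)\le\alpha\quad(0\le\alpha\le1).$$

We combine this with log-concavity, as was done in [14] for Feige's inequality.

***The Poisson limit.*** Give each event an independent uniform mark in $[0,1]$, and divide this interval into $k$ equal parts. Let $X_j$ be $k/S$ times the sum of the $w_i$ with marks in part $j$. The $X_j$ are independent and have mean 1.

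For large $k$, no part holds two events, and the law of large numbers gives

$$K_k\to K=P_\xi\Big(\sum_iw_i\xi_i\le S\Big).$$

By Fatou's lemma, $P_b(K<\alpha)\le\alpha$ for every $\alpha$. Hence also $P_b(K\le\alpha)\le\alpha$.

***Comparison with one event.*** Fix data with $T\ge t$. The variable $X=\sum_iw_i\xi_i$ has a log-concave density on $(0,\infty)$. Therefore $R(y)=-\ln P_\xi(X>y)$ is convex and increasing, and $R(X)$ is a unit exponential variable [15].

Put $\gamma=R(S)=-\ln(1-K)$. Convexity gives $X-S\le(R(X)-\gamma)/R'(S)$. With $y=\mu/R'(S)$, it follows that

$$\frac1{Q(\mu)}=E_\xi\, e^{-\mu(X-S)}\ge\frac{e^{y\gamma}}{1+y}.$$

Thus $T\le\max_{y\ge0}[\ln(1+y)-y\gamma]$. This maximum is zero for $\gamma\ge1$ and equals $\gamma-1-\ln\gamma$ otherwise. So $T\ge t$ forces $\gamma\le\beta(t)$, *i.e.*, $K\le g(t)$. This proves (3).

For $n$ masses, the conditions $T(m)<t$ are all preserved when events are removed. By the Harris inequality, they hold together with probability at least $(1-g)^n=e^{-n\beta}$.

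Finally, take one bin with background $\beta(t)$ and signal $1-\beta(t)$. One observed event gives $\ln Q(1)=T=t$, and more events give more. Equality then holds in (3). Taking $n$ such bins, one for each mass, gives equality in the second bound. ∎

***The LEP excess.*** LEP quoted $1-\mathrm{CL_b}$, the background probability of a value of $Q(1)$ at least as large as the observed one, $Q_{\rm obs}$. Since $e^{-t}=\beta e^{1-\beta}$, and this increases on $(0,1)$, Theorem 1 gives the sharp relation

$$\frac1{Q_{\rm obs}}\ge-e\,\mathrm{CL_b}\ln\mathrm{CL_b}\qquad(Q_{\rm obs}>1).\tag{4}$$

Held and Ott [16] obtained the function on the right as a minimum Bayes factor for a particular family of alternatives. Eq. (4) shows that it applies to every Poisson search.

Neglecting systematic errors, the value $1-\mathrm{CL_b}=0.0042$ [17] behind the excess of [1] implies $Q_{\rm obs}\le88$. The previous bound gives 238. Conversely, the July 2001 value $-2\ln Q=-2.88$ implies $1-\mathrm{CL_b}\le0.092$, with no other input. Here the previous bound gives 0.24, while the LEP simulation without systematic errors gave 0.032 [2].

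## 4 The mass scan: the look-elsewhere effect

Now let $m$ range over $[m_0,m_1]$, and define

$$P_{\rm glob}(t)=P_b\Big(\max_mT(m)\ge t\Big).$$

We assume that $w_m(x)$ is continuously differentiable in $m$ and that $\int\sup_m|\dot w_m|\,d\nu<\infty$, where a dot denotes $\partial/\partial m$.

### 4.1 The length of a scan

We measure the rate at which the signal shape changes by

$$\lambda(m)^2=\sup_{\mu>0}\ \min_{c\in\mathbb R}\ \frac{\int(\dot w-cw)^2(1+\mu w)^{-1}d\nu}{\int w^2(1+\mu w)^{-1}d\nu},\qquad L=\int_{m_0}^{m_1}\lambda(m)\,dm.\tag{5}$$

In terms of the Fisher matrix $I$ of $(\mu,m)$, this is $\lambda=\sup_\mu\sqrt{\det I}/(\mu I_{\mu\mu})$. The length $L$ depends on neither the signal normalisation nor the background normalisation, and hence not on the luminosity.

Setting $\mu=0$ in (5), instead of taking the supremum, gives a length $L_0\le L$. This is the length in Davies' bound for the Gaussian limit [5], on which the Gross–Vitells method rests [6]:

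$$P_{\rm glob}(t)\lesssim\tfrac12\,\mathrm{erfc}\sqrt t+\frac{L_0}{2\pi}\,e^{-t}.\tag{6}$$

**Theorem 2.** *There is an absolute constant $C$ such that, in every search and for all $t\ge2$,*

$$P_{\rm glob}(t)\le g(t-1)+C\,L\,e^{-t}.\tag{7}$$

*Conversely, for every $t\ge2$ and $L_*\ge0$, there is a search with $L\le L_*$ and*

$$P_{\rm glob}(t)\ge1-\exp\big[-(1+L_*)e^{-t}/15\big].\tag{8}$$

The worst case is therefore $\min\{1,(1+L)e^{-t}\}$, up to absolute constants. No power of $t$ appears, nor any dependence on the number of events or channels. Our proof gives $C=10^7$, which is too large for numerical work. Section 4.3 gives a bound with small constants for a narrower class of shapes.

As an example, take a Gaussian peak of width $\sigma$ on a flat background, in a window containing the scan. With $c=0$, the ratio in (5) is the mean of $(x-m)^2/\sigma^4$ under the weight $w^2/(1+\mu w)$. On each side of $m$, this weight is the Gaussian times a non-increasing function of $|x-m|$. The mean is thus at most $1/\sigma^2$, so $L\le(m_1-m_0)/\sigma$. This is the ratio of range to resolution used at LEP.

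### 4.2 Derivation of the upper bound

***Crossings.*** Since $\hat\mu$ is at most the number of events divided by $S_m$, the function $T(m)$ is Lipschitz for fixed data. At almost every $m$ with $T>0$, its derivative is $\partial_m\ln Q$ evaluated at $\hat\mu$. As $\partial_\mu\ln Q$ vanishes there, we may write, for any constant $c$,

$$\dot T=\hat\mu M(\hat\mu),\qquad M(\mu)=\sum_i\frac{u_i}{1+\mu w_i}-\int u\,d\nu,\qquad u=\dot w-cw.\tag{9}$$

Let $\chi$ be the indicator of $t-1<T<t$, and write $z_+=\max(z,0)$. If the scan reaches $t$, then either $T(m_0)>t-1$ or $T$ climbs through this whole interval. By Theorem 1,

$$P_{\rm glob}(t)\le g(t-1)+\int_{m_0}^{m_1}E_b\big[\chi\,(\dot T)_+\big]\,dm.\tag{10}$$

It is therefore enough to prove, at each fixed $m$ with $\lambda<\infty$, that

$$E_b\big[\chi\,|\dot T|\big]\le C\lambda e^{-t}.\tag{11}$$

***Injecting a signal.*** Start from a background sample $N_0$, and regard $\mu$ as a time. Add signal events as an independent Poisson process of intensity $w(x)\,\nu(dx)\,d\mu$. The sample $N_\mu$ present at time $\mu$ has intensity $(1+\mu w)\nu$. Its law has density $Q(\mu)$ with respect to $P_b$.

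Define

$$F(N)=\min\Big\{1,\tfrac12\big(T(N)-t+2\big)_+\Big\},\qquad \Delta_iF=F(N)-F(N\setminus x_i)\ge0.$$

Let $H(N,\mu)\ge0$ be any measurable function. Consider the sum, over arrival times, of $[F(N_\mu)-F(N_{\mu-})]\,H(N_\mu,\mu)$. The jumps of $F$ are non-negative and total at most 1, so this sum is at most $\sup_\mu H(N_\mu,\mu)$.

We compute its mean with the Mecke formula. For a Poisson process of intensity $\kappa$, this states that $E\sum_if(N,x_i)=\int Ef(N\cup x,x)\,\kappa(dx)$ for $f\ge0$. Applied first to the arrivals and then to $N_\mu$, it shows that the mean is

$$\int_0^\infty\! d\mu\int\!\nu(dx)\,w(x)\,E\Big[\big(F(N_\mu\cup x)-F(N_\mu)\big)H(N_\mu\cup x,\mu)\Big]=\int_0^\infty\!\frac{d\mu}{\mu}\,E\Big[H\sum_ip_i\,\Delta_iF\Big],$$

where the last bracket is evaluated on $N_\mu$. Changing measure, we obtain

$$E_b\int_0^\infty\frac{d\mu}{\mu}\,Q(\mu)\,H(N,\mu)\sum_ip_i(\mu)\,\Delta_iF\ \le\ E\sup_\mu H(N_\mu,\mu).\tag{12}$$

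This is an integrated Margulis–Russo formula, combined with a change of measure of the kind used by Siegmund and Yakir [18].

To choose $H$, put $\mu_j=2^j$ for $j\in\mathbb Z$. On the block $\mu_j\le\mu<\mu_{j+1}$, let the constant $c$ in (9) be the minimiser of (5) at $\mu=\mu_j$. Set $U(\mu)=\mu^2\sum_iu_i^2/(1+\mu w_i)^2$ and

$$H=\frac{\mu|M(\mu)|+\sqrt{U(\mu)}}{\sqrt{V(\mu)}}\quad\text{if}\quad V(\mu)\ge\tfrac1{16}\ \text{ and }\ \tfrac t8\le Y(\mu)\le t.$$

Otherwise set $H=0$. We now bound the left side of (12) from below and its right side from above.

***Near the best fit.*** Fix data with $\chi=1$, so that $T>1$. Then $\hat V\ge1/4$. Indeed, otherwise every $\hat p_i$ would be below $1/2$, and (1) and (2) would give $T\le\hat V<1/4$.

Let $\mu'$ be a best fit after removing $x_i$. Then

$$T(N)-T(N\setminus x_i)=\big[T-\ln Q(\mu')\big]+\ln(1+\mu'w_i),$$

and both terms are non-negative. If $\mu'\ge\hat\mu/2$, the second is at least $\hat p_i/2$. If $\mu'<\hat\mu/2$, concavity and (2) show that the first is at least $\sum_k\psi(\hat p_k/2)\ge\hat V/8\ge1/32$. In either case the difference is at least $\hat p_i/32$, so

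$$\Delta_iF\ge\hat p_i/64.$$

Put $r=1/(4\sqrt{\hat V})\le1/2$, and consider the window $(1-r)\hat\mu\le\mu\le\hat\mu$. Its measure under $d\mu/\mu$ is at least $r$. Throughout the window, section 2 gives

$$\ln Q(\mu)\ge T-r^2\hat V\ge t-2,\qquad\sum_ip_i\,\Delta_iF\ge\frac{\hat V}{128},$$

$$\frac1{16}\le V(\mu)\le\hat V,\qquad\frac t8\le\frac T4\le Y(\mu)\le t.$$

Moreover, with the function $u$ of the block containing $\mu$, the Cauchy–Schwarz inequality gives

$$\hat\mu\,|M(\hat\mu)-M(\mu)|\le(\hat\mu-\mu)\sum_i\frac{|u_i|\,\hat p_i}{1+\mu w_i}\le2r\sqrt{U(\mu)\hat V}=\tfrac12\sqrt{U(\mu)}.$$

Hence $|\dot T|\le2\mu|M(\mu)|+\frac12\sqrt{U(\mu)}$, and $H\ge|\dot T|/(2\sqrt{\hat V})$ in the window. The window thus contributes at least $e^{t-2}|\dot T|/1024$ to the integral in (12). It follows that

$$E_b\big[\chi|\dot T|\big]\le1024\,e^{2-t}\,E\sup_\mu H(N_\mu,\mu).\tag{13}$$

***Fluctuations in one block.*** From here on, all quantities at time $\mu$ are evaluated on $N_\mu$. Then $V$ and $Y$ increase with $\mu$, and so does $U$ for fixed $u$. Write $V_j$ and $Y_j$ for the values at $\mu_j$, and let

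$$v_j=EV_j=\mu_j^2\int\frac{w^2\,d\nu}{1+\mu_jw}.$$

Keep $u$ fixed at its value for block $j$. Given the samples at times $\ge\mu$, each event of $N_\mu$ was already present at $\mu'<\mu$ with probability $(1+\mu'w)/(1+\mu w)$. Therefore $M(\mu)$ is a martingale when $\mu$ runs backwards. It has mean zero, and by (5)

$$E\,M(\mu_j)^2=\int\frac{u^2\,d\nu}{1+\mu_jw}\le\frac{\lambda^2v_j}{\mu_j^2}.$$

Doob's inequality now bounds the $L^2$ norm of $\sup\mu|M(\mu)|$ over the block by $4\lambda\sqrt{v_j}$. With the same $u$, we also have $EU(\mu_{j+1})\le4\lambda^2v_j$. The supremum $G_j$ of $\mu|M|+\sqrt U$ over the block therefore satisfies

$$\|G_j\|_2\le6\lambda\sqrt{v_j}.\tag{14}$$

Next, $V_j$ is a Poisson sum of terms in $[0,1]$. Hence $Ee^{-V_j}\le e^{-(1-1/e)v_j}$, which gives $P(V_j\le v_j/2)\le e^{-v_j/8}$. For $\bar V_j=\max(V_j,1/16)$, we find

$$v_j^2\,E\bar V_j^{-2}\le4+256\,v_j^2e^{-v_j/8}<10^4.\tag{15}$$

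The function $H$ vanishes on block $j$ unless the event $A_j=\{Y_j\le t,\ Y_{j+1}\ge t/8\}$ occurs. On $A_j$, it is at most $G_j/\sqrt{\bar V_j}$. Hölder's inequality with exponents $2,4,4$, together with (14) and (15), yields

$$E\sup_\mu H\le60\,\lambda\sum_jP(A_j)^{1/4}.\tag{16}$$

***The sum over blocks.*** Let $h(p)=1-e^{-\psi(p)/t}$. The Laplace transform of a Poisson sum gives $Ee^{-Y_j/t}=e^{-z_j}$, where

$$z_j=\int(1+\mu_jw)\,h(p)\,d\nu=\mu_j\int w\,\frac{h(p)}p\,d\nu,\qquad p=\frac{\mu_jw}{1+\mu_jw}.$$

These numbers are positive and finite. We have $h(0)=0$ and

$$h''(p)=e^{-\psi(p)/t}\,\frac{1-p^2/t}{t(1-p)^2}\ge0.$$

Thus $h(p)/p$ increases, and $z_{j+1}\ge2z_j$. Doubling $\mu$ multiplies $1+\mu w$ by at most 2 and $h$ by at most 4, so also $z_{j+1}\le8z_j$.

Markov's inequality gives

$$P(Y_j\le t)\le e^{1-z_j},\qquad P(Y_{j+1}\ge t/8)\le\frac{1-e^{-z_{j+1}}}{1-e^{-1/8}}\le72z_j.$$

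Use the second bound when $z_j\le1$ and the first when $z_j>1$. Since $z_j$ at least doubles at each step,

$$\sum_jP(A_j)^{1/4}\le\frac{72^{1/4}}{1-2^{-1/4}}+\sum_{k\ge0}e^{(1-2^k)/4}<21.$$

With (13) and (16), this proves (11), since $1024\,e^2\times60\times21<10^7$. Eq. (7) follows. ∎

### 4.3 Resonances: a bound independent of the background

**Theorem 3.** *Suppose that for each $m$ there are numbers $c(m)$ and $\varepsilon(m)\ge0$ with $|\dot w-cw|\le\varepsilon w$ for all $x$. Put $\Lambda=\int\varepsilon\,dm$, so that $L\le\Lambda$. Then, for $t\ge2$,*

$$P_{\rm glob}(t)\le g(t-1)+\Lambda\sqrt{2t-2}\ g(t-\tfrac32).\tag{17}$$

***Derivation.*** Fix $m$. If $\varepsilon=0$, then $\dot T=0$. Otherwise write $u=\varepsilon fw$ with $|f|\le1$, and put $\eta=(2t-2)^{-1/2}<1$. Let $\tilde T$ be the statistic of the auxiliary signal $\tilde w=w(1+\eta f)$.

For $T>0$, evaluate the auxiliary likelihood at $\hat\mu$. Using $\ln(1+z)\ge z-\psi(|z|)$ and then (1), (2) and (9), we get

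$$\tilde T\ge T+\sum_i\ln(1+\eta\hat p_if_i)-\eta\hat\mu\int fw\,d\nu\ \ge\ (1-\eta^2)\,T+\frac\eta\varepsilon\,\dot T.$$

Since $(1-\eta^2)(t-1)=t-\frac32$, it follows that

$$\chi\,(\dot T)_+\le\frac\varepsilon\eta\,\big(\tilde T-t+\tfrac32\big)_+.$$

The signal $\tilde w$ does not depend on the data, so Theorem 1 applies to $\tilde T$. The mean of the right side is then at most $(\varepsilon/\eta)\int_{t-3/2}^\infty g$.

Finally, $-g'=\beta e^{-\beta}/(1-\beta)\ge g$, because $(1-\beta)e^\beta\le1$. The integral is therefore at most $g(t-\frac32)$, and (10) gives (17). ∎

***Breit–Wigner signals.*** The condition of Theorem 3 involves the signal alone. For a Breit–Wigner shape of fixed width $\Gamma$, the logarithmic derivative with respect to $m$ is at most $2/\Gamma$ in modulus. This remains true after folding with any efficiency and detector response that do not depend on the test mass, since folding only averages that derivative. One may thus take $\Lambda=2(m_1-m_0)/\Gamma$ for every background. Values are given in table 1.

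| $\sqrt{q_0}$ | Asymptotic local value | Previous local bound, $e^{-t}$ | Sharp local bound (3) | Global bound (17) |
|---|---|---|---|---|
| 3 | $1.35\times10^{-3}$ | $1.2\times10^{-2}$ | $4.1\times10^{-3}$ | $0.99$ |
| 4 | $3.2\times10^{-5}$ | $3.4\times10^{-4}$ | $1.3\times10^{-4}$ | $4.2\times10^{-2}$ |
| 5 | $2.9\times10^{-7}$ | $3.8\times10^{-6}$ | $1.4\times10^{-6}$ | $6.0\times10^{-4}$ |
| 6 | $9.9\times10^{-10}$ | $1.6\times10^{-8}$ | $5.7\times10^{-9}$ | $3.0\times10^{-6}$ |
| 7 | $1.3\times10^{-12}$ | $2.3\times10^{-11}$ | $8.5\times10^{-12}$ | $5.2\times10^{-9}$ |

*Table 1: One-sided background probabilities for $t=q_0/2$, with bounds rounded upwards. The last column is for a Breit–Wigner scan over ten widths ($\Lambda=20$).*

### 4.4 What cannot be improved

***The order of the bound.*** Take $n$ bins, each with background $\beta=\beta(t)$, and let $1\le m\le n$. The signal in bin $j$ is $s_j=\cos^2[\pi(m-j)/2]$ for $|m-j|\le1$, and zero otherwise. At $m=j$, one event in bin $j$ gives $T=t$. Hence $P_{\rm glob}(t)\ge1-e^{-n\beta}$.

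At any $m$, at most two bins carry signal, say $s\ge s'$ with $s+s'=1$. Both derivatives have square $\pi^2ss'$. With $c=0$, the numerator of (5) is

$$\frac{\pi^2ss'}{\beta+\mu s}+\frac{\pi^2ss'}{\beta+\mu s'}\le\frac{2\pi^2s^2}{\beta+\mu s},$$

and its denominator is at least $s^2/(\beta+\mu s)$. Thus $L\le\sqrt2\pi(n-1)$.

Choose $n=1+\lfloor L_*/(\sqrt2\pi)\rfloor$, which is at least $(1+L_*)/(1+\sqrt2\pi)$. Since $\beta>e^{-t-1}$ and $e(1+\sqrt2\pi)<15$, eq. (8) follows. This completes the proof of Theorem 2. ∎

***The choice of length.*** Add to this example one bin with signal $\delta$ and background $\delta^3$, both independent of $m$. Lower the other backgrounds to $\beta/(1+\delta)$, so that one event in bin $j$ still gives $T(j)=t$.

At $\mu=0$, the new bin adds $1/\delta$ to the denominator of (5), so $L_0\to0$ as $\delta\to0$. The asymptotic expression (6) then tends to its local term. The true probability is at least $1-e^{-n\beta/(1+\delta)}$, which is close to 1 for large $n$. Hence (6) can fail by an arbitrarily large factor, and $L$ cannot be replaced by $L_0$ in (7).

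***The choice of statistic.*** The excess in [1] is displayed as the minimum of $1-\mathrm{CL_b}$ over the mass. The trials factor of that minimum admits no bound in terms of $L$.

To see this, spread a total background $B$ uniformly on a circle. Let $w_m(x)=1+\delta\cos(x-m)$ for $0\le m\le2\pi$, with $0<\delta<1$. Then $L\le2\pi\delta/(1-\delta)$.

Suppose exactly one event is seen, at $x$. At $m=x$, a repeated experiment almost surely needs two or more events to match the observed $Q(1)$. So $1-\mathrm{CL_b}\le\alpha=B^2/2$ at that mass. The minimum is therefore at most $\alpha$ with probability at least $Be^{-B}$.

The trials factor is then at least $2e^{-B}/B$, which diverges as $B\to0$ however short the scan. Scanning the likelihood ratio avoids this problem.

## 5 Searches at the LHC and beyond

A local value $q_0\ge28.2$ guarantees a one-sided $5\sigma$ significance in any search with a known background. By Theorem 1, the value 28.1 does not. For scans, Theorem 2 shows that low counts cannot spoil the form $(1+L)e^{-t}$, provided the length is defined by (5). Theorem 3 gives explicit guarantees in tails that are expensive to simulate. Near $3\sigma$, where the LEP excess lay, simulating the actual analysis remains far more precise than our global bounds.

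Since adding events never lowers $T$, all our upper bounds on $P_b(T\ge t)$ and $P_{\rm glob}$ remain valid when the true background is everywhere below $\nu$. Systematic errors can thus be allowed for by taking $\nu$ to be an upper envelope. Backgrounds fitted to the search sample are not covered, nor are scans over two or more masses.

The best constant in (7) remains open. The Gaussian limit (6) suggests that it is of order one or smaller, but we have not proved this.
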